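\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ms}{\mathsf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Poisson Hopf algebras and the Yang--Baxter equation]{Quantization of
Poisson Hopf algebras via the classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pulmann and \v Severa that Poisson Hopf
algebras in $\Q$-linear symmetric, or infinitesimally braided, monoidal
categories have a universal quantization compatible with tensor products. The
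main observation is that for a Poisson group $G$ the Jacobi identity on $G^3$,
written in the coordinates $a$, $ab$, $abc$, is a classical Yang--Baxter
equation. Its solution defines an infinitesimal braiding, and a Drinfeld
associator then gives the product, the coproduct and the antipode in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a commutative Hopf algebra with a Poisson bracket $p$ which is
preserved by the coproduct \cite{DrQG}. To quantize $H$ is to deform its product,
coproduct and antipode to power series $m_\hbar$, $\Delta_\hbar$, $S_\hbar$ which
obey the Hopf axioms and
$$m_\hbar-m_\hbar^{\mathit{op}}=\hbar\,p+O(\hbar^2).$$
One wants a single set of formulas over $\Q$ which works for every $H$ in every
$\Q$-linear symmetric monoidal category, that is, a morphism of props
$\ms{Hopf}\to\ms{PoissHopf}_\hbar$. One also wants these formulas to respect
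tensor products.

The corresponding problem for Lie bialgebras was settled by Etingof and Kazhdan
\cite{EK}, with further proofs in \cite{En,Ta,Se}. For Poisson Hopf algebras it
was settled by Pulmann and \v Severa \cite{PS}. They establish two equivalences
of categories, describing Hopf algebras by braided nerves and Poisson Hopf
algebras by infinitesimally braided nerves, and they pass from one kind of nerve
to the other with an associator. The step in which the Jacobi identity enters is
the Drinfeld--Kohno relation for an operator $\tau$ on $H\otimes H$. To obtain
it they introduce a dressing action of $H$ on itself, and appeal to one
calculation to see that it is a Lie algebra action and to another to see that it
preserves $\tau$.

We obtain this relation by a change of coordinates. Think of $H$ as the functions
on a Poisson group $G$, and let $g_1,g_2,g_3\colon H\to H^{\otimes3}$ be the
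pullbacks along $(a,b,c)\mapsto a,\ ab,\ abc$. Since the multiplication is a
Poisson map, every pair of these three coordinates has the same bracket: there is
one operator $r$ on $H\otimes H$ such that
$$\{g_ix,g_jy\}=m\,(g_i\otimes g_j)\,r(x\otimes y)\qquad\text{for all }i<j.$$
The Jacobi identity for $g_1x$, $g_2y$, $g_3z$ is then, term by term,
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,$$
and $\tau=-r_{12}-r_{21}$ satisfies the Drinfeld--Kohno relation for the usual
reason. Once this is known, the quantization can be written down
(Theorem~\ref{thm:main}) and its axioms checked directly. The proof needs neither
of the nerve theorems, nor the props on which the nerves are defined, nor the
dressing action. The only substantial result we quote is the existence of
rational associators.

Several ingredients are borrowed. The operators $r$ (up to sign) and $\tau$ and
the passage to invariants are from \cite{PS}, and the Hopf algebra we arrive at
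is theirs. The idea of getting a Hopf algebra $F(A\otimes A)$ from a commutative
algebra $A$ and a braided functor $F$ is due, in dual form, to \v Severa
\cite{Se}, and our check of the axioms is his simplicial argument written with
convolutions; for the product see also \cite{LBS}. Quadratic brackets between
partial products are familiar from lattice integrable systems as exchange
relations \cite{STS,Ba}, and the step from the Yang--Baxter equation to the
Drinfeld--Kohno relation is standard (see e.g.\ \cite{BEER}). What we add is that
every Poisson Hopf algebra has exchange relations, and that they supply the
identities needed to quantize it.

We work in the full generality of the quantization theorem of \cite{PS}, where
the ambient category has an infinitesimal braiding $t$ and the result is a
braided Hopf algebra. (We do not treat their extension to Hopf algebroids.)
A reader interested only in $t=0$ can erase all terms with dots and skip
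Lemma~\ref{lem:jacobi}.

\section{Preliminaries}

\subsection{Infinitesimal braidings and associators}

Fix a commutative ring $R\supset\Q$. Symmetric monoidal categories are taken to
be strict, with symmetry $\sigma$. Numerical subscripts on an operator name the
tensor factors it acts on; for instance $r_{21}=\sigma r\sigma$.

An \emph{infinitesimally braided monoidal category} (iBMC) is an $R$-linear
symmetric monoidal category $\C$ with natural endomorphisms $t_{X,Y}$ of
$X\otimes Y$ such that
$$t_{Y,X}\,\sigma=\sigma\,t_{X,Y},\qquad t_{X,Y\otimes Z}=t_{12}+t_{13}.$$
In particular $t_{X,1}=0$. The category $\C_\hbar$ has the objects of $\C$ and the
morphisms $\Hom_\C(X,Y)[\![\hbar]\!]$. A morphism of $\C_\hbar$ is invertible as
soon as it is invertible mod~$\hbar$.

\begin{thm}[{Drinfeld \cite[Thm.~A$''$]{Dr}; see also \cite{Ca}}]
There is a series $\Phi\in\Q\langle\!\langle x,y\rangle\!\rangle$, equal to $1$
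up to terms of degree $\geq2$, such that for every iBMC $\C$ the morphisms
$$\beta=\sigma\,e^{\hbar t/2},\qquad
\gamma=\Phi(\hbar t_{12},\hbar t_{23})\colon
(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$$
are the braiding and the associativity constraint of a braided monoidal structure
on $\C_\hbar$. One can choose $\Phi$ grouplike, $x$ and $y$ being primitive.
\end{thm}

We fix such a $\Phi$, not necessarily grouplike, and write $\C_\hbar^\Phi$ for
this braided category.

\subsection{Algebras in braided categories}\label{sec:alg}

We use the following elementary facts (cf.\ \cite[\S5]{JS}). Algebras in a braided
monoidal category form a monoidal category, the product of $P\otimes Q$ being
$(m\otimes m)\beta_{23}$ with the necessary rebracketings. If $A$ is commutative,
i.e.\ $m\beta=m$, then $m\colon A\otimes A\to A$ is an algebra morphism. A braided
lax monoidal functor $F$ preserves algebras and their morphisms, and its coherence
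morphism $c\colon F(P)\otimes F(Q)\to F(P\otimes Q)$ is an algebra morphism.

For two morphisms $f,g$ into an algebra we put $f\cdot g=m(f\otimes g)$. An algebra
morphism defined on $P\otimes Q$ equals $f\cdot g$, where $f$ and $g$ are its
restrictions to $P\otimes1$ and $1\otimes Q$.

\subsection{Poisson Hopf algebras}

We write morphisms of an iBMC $\C$ as multilinear expressions in formal variables,
with $\Delta x=x'\otimes x''$ for a coproduct. Two dots mark the two factors to
which $t$ is applied. Thus $\dot x\dot y$ stands for $m\,t$, and
$\dot y\{\dot x,z\}$ for $m(\id\otimes p)\sigma_{12}t_{12}$, where
$p=\{\,,\}$. By the axioms for $t$, summing one dot over the outputs of a morphism
is the same as summing it over the inputs, the other dot being elsewhere. So a dot
behaves as a derivation of every operation.

A \emph{bracket} on a commutative algebra in $\C$ is a biderivation $\{\,,\}$. The
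tensor product of two algebras with brackets has the bracket
\begin{equation}\label{eq:tensor}
\{a\otimes b,c\otimes d\}
=\{a,c\}\otimes bd+ac\otimes\{b,d\}+a\dot c\otimes\dot b\,d .
\end{equation}
This operation is associative (expand a dot on a tensor product), and it is
functorial for algebra morphisms which preserve brackets. A bracket is
\emph{Poisson} if
\begin{align}
\{x,y\}+\{y,x\}&=\dot x\dot y,\label{eq:skew}\\
\{x,\{y,z\}\}&=\{\{x,y\},z\}+\{y,\{x,z\}\}-\dot y\{\dot x,z\}.\label{eq:jacobi}
\end{align}
A \emph{Poisson Hopf algebra} is a commutative Hopf algebra
$(H,m,\eta,\Delta,\epsilon,S)$ in $\C$ with a Poisson bracket $p$ such that
$\Delta\{x,y\}=\{\Delta x,\Delta y\}$. Applying $\epsilon\otimes\epsilon$ to this
equation gives $\epsilon p=2\epsilon p$, so $\epsilon p=0$.

A \emph{quantization} of $H$ is a Hopf algebra
$(H,m_\hbar,\eta,\Delta_\hbar,\epsilon,S_\hbar)$ in $\C_\hbar^\Phi$ which reduces
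to the given one mod $\hbar$ and satisfies
\begin{equation}\label{eq:limit}
m_\hbar-m_\hbar\,\beta^{-1}=\hbar\,p+O(\hbar^2).
\end{equation}
These definitions agree with those of \cite{PS}.

\section{The $r$-matrix of a Poisson Hopf algebra}

From now on $H$ is a Poisson Hopf algebra in an iBMC $\C$.

\subsection{The Yang--Baxter equation}

Each $V=H^{\otimes n}$ is a left $H$-comodule via
$$\delta(x\otimes\dots\otimes z)=x'\cdots z'\otimes x''\otimes\dots\otimes z'',$$
which we abbreviate to $\delta v=v_{(-1)}\otimes v_{(0)}$. Permutations, $m$ and
$\eta$ are comodule morphisms. A morphism $f\colon Z\to V$ of $\C$ is
\emph{invariant} if $\delta f=\eta\otimes f$. On $H\otimes V$ we have the mutually
inverse operators
$$W_V(x\otimes v)=x\,v_{(-1)}\otimes v_{(0)},\qquad
W_V^{-1}(x\otimes v)=x\,S(v_{(-1)})\otimes v_{(0)}.$$
Put $W=W_H$, and define $r,\tau\in\End(H\otimes H)$ by
\begin{equation}\label{eq:r}
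\begin{gathered}
r(x\otimes y)=W^{-1}\bigl(\{x,y'\}\otimes y''\bigr)=\{x,y'\}\,S(y'')\otimes y''',\\
\tau=t-r_{12}-r_{21}.
\end{gathered}
\end{equation}
Three properties can be read off from the definition.
\begin{enumerate}[label=(r\arabic*)]
\item\label{r1} $mr=p$. Hence $m\tau=0$, by \eqref{eq:skew}.
\item\label{r2} $r$ is a derivation in $x$, i.e.\
$r(m\otimes\id)=(m\otimes\id)(r_{13}+r_{23})$ and $r(\eta\otimes\id)=0$.
\item\label{r3} Number the factors of $H\otimes V$ by $0,\dots,n$. The Leibniz
rule, in the form
$\{x,a'b'\}S(a''b'')=\{x,a'\}S(a'')\,\epsilon(b)+\epsilon(a)\,\{x,b'\}S(b'')$,
gives
$$(r_{01}+\dots+r_{0n})(x\otimes v)=\{x,v_{(-2)}\}\,S(v_{(-1)})\otimes v_{(0)}.$$
So this operator is natural in the comodule $V$, and it annihilates
$\id\otimes f$ if $f$ is invariant.
\end{enumerate}
The Jacobi identity and the compatibility of $p$ with $\Delta$ take the following
form.

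\begin{thm}\label{thm:r}
The operator $\tau$ is a comodule morphism, and
\begin{equation}\label{eq:cybe}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=[t_{12},r_{13}].
\end{equation}
\end{thm}

We postpone the proof to \S\ref{sec:proof}.

\subsection{A new infinitesimal braiding}

Let $\D$ be the category whose objects are symbols $A^n$, $n\geq0$, and whose
morphisms $A^k\to A^l$ are the comodule morphisms
$f\colon H^{\otimes k}\to H^{\otimes l}$ such that
\begin{equation}\label{eq:D}
(\id_H\otimes f)(\tau_{01}+\dots+\tau_{0k})
=(\tau_{01}+\dots+\tau_{0l})(\id_H\otimes f).
\end{equation}
These morphisms include the permutations and are closed under linear combinations,
composition and $\otimes$. So $\D$ is $R$-linear and symmetric monoidal.

\begin{prop}\label{prop:D}
The operators $\tau_{A^k,A^l}=\sum_{i\leq k<j}\tau_{ij}$ on $H^{\otimes(k+l)}$ make
$\D$ an iBMC, and $(A,m,\eta)$ is a commutative algebra in $\D_\hbar^\Phi$.
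\end{prop}

\begin{proof}
Add to \eqref{eq:cybe} the same equation with $1$ and $2$ exchanged. The result is
$[\tau_{12},r_{13}+r_{23}]=0$. Being a comodule morphism, $\tau_{12}$ also commutes
with $r_{31}+r_{32}$ by \ref{r3}, and it commutes with $t_{13}+t_{23}$ because $t$
is natural. Together these give the Drinfeld--Kohno relation
$$[\tau_{12},\tau_{13}+\tau_{23}]=0,$$
which is \eqref{eq:D} for $f=\tau$. Thus the $\tau_{A^k,A^l}$ are morphisms of
$\D$. They are symmetric and additive by construction, and natural by
\eqref{eq:D}.

The morphisms $m$ and $\eta$ satisfy \eqref{eq:D} by \ref{r2}, \ref{r3} and the
naturality of $t$. Since $m\tau=0$, we have $m\sigma e^{\hbar\tau/2}=m$. For the
same reason the triple product $H^{\otimes3}\to H$ annihilates $\tau_{12}$ and
$\tau_{23}$, so it is not changed by $\Phi(\hbar\tau_{12},\hbar\tau_{23})$. Hence
$m$ is commutative and associative in $\D_\hbar^\Phi$.
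\end{proof}

\subsection{Invariants}

For $V=H^{\otimes n}$ define $\iota\colon V\to H\otimes V$ and
$\kappa\colon H\otimes V\to V$ by
$$\iota(v)=W_V^{-1}(1\otimes v)=S(v_{(-1)})\otimes v_{(0)},\qquad
\kappa=\epsilon\otimes\id,$$
and put $F(A^{n+1})=V$. For $A^0$ put $F(A^0)=1$ and $\iota=\kappa=\id$. In all
cases $\kappa\iota=\id$.

\begin{prop}\label{prop:F}
The formulas $F(f)=\kappa f\iota$ and $c=\kappa(\iota\otimes\iota)$, with the
identity $1\to F(A^0)$, define a braided lax monoidal functor
$F\colon\D_\hbar^\Phi\to\C_\hbar^\Phi$.
\end{prop}

\begin{proof}
The morphism $\iota$ is invariant, since
$$\delta\iota(v)=S(v_{(-2)})\,v_{(-1)}\otimes S(v_{(-3)})\otimes v_{(0)}
=1\otimes\iota(v).$$
Conversely, let $h\colon Z\to H\otimes V$ be invariant. Applying
$\id\otimes\epsilon\otimes\id$ to $\delta h=\eta\otimes h$ gives
$W_Vh=\eta\otimes\kappa h$, i.e.\ $h=\iota\kappa h$. Taking $h=f\iota$ and
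$h=\iota\otimes\iota$ we get
$$\iota\,F(f)=f\iota,\qquad \iota\,c=\iota\otimes\iota .$$
As $\iota$ is a split monomorphism, it follows that $F$ is a functor and that $c$
is natural and unital. After composition with $\iota$, the two remaining axioms
say that $\iota^{\otimes2}$ intertwines the braidings of $\C_\hbar^\Phi$ and
$\D_\hbar^\Phi$, and that $\iota^{\otimes3}$ intertwines their associativity
constraints. These are the same power series in $t$ and in $\tau$ respectively,
and by \ref{r3}
\[
\tau_{A^k,A^l}\,(\iota\otimes\iota)=t\,(\iota\otimes\iota)=(\iota\otimes\iota)\,t.
\qedhere
\]
\end{proof}

\section{Quantization}

\subsection{The deformed operations}

Recall that $\iota(x)=S(x')\otimes x''$ for $V=H$. Put
\begin{align*}
T&=\Phi(\hbar\tau_{12},\hbar\tau_{23})\,
\Phi(\hbar\tau_{13}+\hbar\tau_{23},\hbar\tau_{34})^{-1}
&&\in\End(H^{\otimes4})[\![\hbar]\!],\\
K&=(\epsilon\otimes m\otimes\id)\,T\,(\iota\otimes\iota)
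&&\in\End(H^{\otimes2})[\![\hbar]\!].
\end{align*}
Mod $\hbar$ we have $K(x\otimes y)=xS(y')\otimes y''=W^{-1}(x\otimes y)$, so $K$ is
invertible.

\begin{thm}\label{thm:main}
For every Poisson Hopf algebra $H$ in an iBMC $\C$, the operations
\begin{align*}
m_\hbar&=(\epsilon m\otimes m)\,T^{-1}\sigma_{23}\,e^{\hbar\tau_{23}/2}\,T\,
(\iota\otimes\iota),\\
\Delta_\hbar&=K^{-1}(\eta\otimes\id),\\
S_\hbar&=(\epsilon\otimes\id)\,\sigma\,e^{\hbar\tau/2}\,\iota
\end{align*}
form a quantization of $H$, and $S_\hbar$ is invertible.
\end{thm}

\begin{proof}
In $\D_\hbar^\Phi$ the operator $T$ is the rebracketing $(AA)(AA)\to(A(AA))A$. If
we omit rebracketings from the notation, the definitions therefore read
$$m_\hbar=F\bigl((m\otimes m)\beta_{23}\bigr)\,c,\qquad
K=F(\id\otimes m\otimes\id)\,c,\qquad S_\hbar=F(\beta).$$
In particular $S_\hbar$ is invertible.

\emph{The product.} Let $B_n$ be the algebra $F(A^{\otimes(n+1)})$ in
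$\C_\hbar^\Phi$, the tensor power being bracketed from the left. Then $B_0$ is the
trivial algebra $1$ and $B_1=(H,m_\hbar,\eta)$. So $m_\hbar$ is associative, with
unit $\eta$.

\emph{The coproduct.} A nondecreasing map $\{0,\dots,k\}\to\{0,\dots,n\}$ induces a
morphism $A^{\otimes(k+1)}\to A^{\otimes(n+1)}$ which multiplies the factors in each
fibre, and this is compatible with composition \cite[\S VII.5]{ML}. Since $A$ is
commutative, we get algebra morphisms $B_k\to B_n$ (\S\ref{sec:alg}). One of them
is $F(m)=\epsilon\colon B_1\to B_0$. For $i\leq j$ let $u_{ij}\colon B_1\to B_n$ be
the one induced by $0\mapsto i$, $1\mapsto j$. Then $u_{ii}$ is $\epsilon$ followed
by the unit of $B_n$.

By \S\ref{sec:alg}, $K\colon B_1\otimes B_1\to B_2$ is an algebra morphism. Its
restrictions to the two factors are $u_{01}$ and $u_{12}$, so
$K=u_{01}\cdot u_{12}$. Moreover
$u_{02}=F(\id\otimes\eta\otimes\id)=\eta\otimes\id$. Hence
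$\Delta_\hbar=K^{-1}u_{02}$ is an algebra morphism, and with the notation
$f*g=(f\cdot g)\Delta_\hbar$ its definition says $u_{02}=u_{01}*u_{12}$. Composing
with the algebra morphisms $B_2\to B_n$ we get
$$u_{ik}=u_{ij}*u_{jk}\qquad(0\leq i\leq j\leq k\leq n).$$
For $n=1$, where $u_{01}=\id$, the equations $u_{00}*u_{01}=u_{01}=u_{01}*u_{11}$
are the counit axioms. For $n=3$ we get
$(u_{01}*u_{12})*u_{23}=u_{03}=u_{01}*(u_{12}*u_{23})$, that is,
$$L\,\gamma\,(\Delta_\hbar\otimes\id)\Delta_\hbar
=L\,(\id\otimes\Delta_\hbar)\Delta_\hbar,\qquad
L=u_{01}\cdot(u_{12}\cdot u_{23}).$$
Mod $\hbar$ we have $L(x\otimes y\otimes z)=xS(y')\otimes y''S(z')\otimes z''$,
i.e.\ $L=W_{23}^{-1}W_{12}^{-1}$. So $L$ is invertible and $\Delta_\hbar$ is
coassociative.

\emph{The antipode.} Let $f=(\id\otimes m)\beta_{12}\colon A^{\otimes3}\to
A^{\otimes2}$. Naturality of the braiding gives
$$(m\otimes m)\beta_{23}\beta_{12}=f\,(\id\otimes m\otimes\id),\qquad
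f\,(\id\otimes\eta\otimes\id)=\eta\otimes m.$$
By the first equation $m_\hbar(S_\hbar\otimes\id)=F(f)K$, and then by the second
$$m_\hbar(S_\hbar\otimes\id)\Delta_\hbar=F(f)\,u_{02}=u_{11}=\eta\epsilon.$$
With $\beta_{34}$ in place of $\beta_{12}$ on the left and
$f=(m\otimes\id)\beta_{23}$, the same argument gives
$m_\hbar(\id\otimes S_\hbar)\Delta_\hbar=u_{00}=\eta\epsilon$.

\emph{The classical limit.} Mod $\hbar$ the three operations are $m$,
$W(\eta\otimes\id)=\Delta$ and $S$. As $T=1+O(\hbar^2)$, the coefficient of
$\hbar/2$ in $m_\hbar$ is
$$m\,(\epsilon\otimes\id\otimes\epsilon\otimes\id)\,(t_{23}-r_{32}-r_{23})\,
(\iota\otimes\iota).$$
The counit on the third factor annihilates $t_{23}$, and also $r_{32}$ because
$\epsilon p=0$. By \ref{r3} we may replace $-r_{23}$ with $r_{24}$, and what remains
is $mr(\kappa\iota\otimes\kappa\iota)=p$. Thus $m_\hbar=m+\hbar p/2+O(\hbar^2)$, and
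$$m_\hbar-m_\hbar\beta^{-1}=\tfrac\hbar2\,(p-p\sigma+mt)+O(\hbar^2).$$
By \eqref{eq:skew} this is \eqref{eq:limit}.
\end{proof}

\subsection{Props and tensor products}

The formulas of Theorem~\ref{thm:main} have rational coefficients and involve only
$\sigma$, $t$ and the operations of $H$, with finitely many terms in each order of
$\hbar$. So they are functorial in $H$ and in $\C$. We now put this in the form
given in \cite{PS}.

Let $\ms{Hopf}$ and $\ms{BrHopf}$ be the strict symmetric and the strict braided
monoidal category freely generated by a Hopf algebra $\bullet$. Let
$\ms{iPoissHopf}$ be the $\Q$-linear iBMC freely generated by a Poisson Hopf
algebra $\bullet$, and $\ms{PoissHopf}$ its quotient by $t=0$. The morphism spaces
of the last two categories are cocommutative coalgebras, for which composition and
$\otimes$ are coalgebra maps. The generators $\sigma,m,\eta,\Delta,\epsilon,S$ are
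grouplike, $t$ is primitive, and $p$ has the coproduct $p\boxtimes m+m\boxtimes p$.
Here $\boxtimes$ denotes the tensor product of morphism spaces.

\begin{thm}\label{thm:prop}
There are a braided strong monoidal functor and a morphism of props
$$\ms{BrHopf}\to\ms{iPoissHopf}_\hbar^\Phi,\qquad
\ms{Hopf}\to\ms{PoissHopf}_\hbar,$$
both the identity on objects, which send the Hopf algebra $\bullet$ to a
quantization of the Poisson Hopf algebra $\bullet$. If $\Phi$ is grouplike, then so
are the images of all morphisms and the coherence morphisms.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} for $H=\bullet$ gives both functors, with rebracketings as
coherence morphisms. The operator $W$ is grouplike, and
$r=W^{-1}(p\otimes\id)(\id\otimes\Delta)$ turns into the identity when $p$ is
replaced with $m$. So $r$ is primitive, and so is $\tau$. If $\Phi$ is grouplike,
it follows that the rebracketings, the braidings, $T$ and $e^{\hbar\tau/2}$ are
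grouplike. Hence $m_\hbar$, $\Delta_\hbar$, $S_\hbar$ are grouplike, being built
from grouplike morphisms by tensor products, composition and inversion.
\end{proof}

For two iBMCs let $\C_1\boxtimes\C_2$ be the iBMC whose objects are pairs, whose
morphism spaces are tensor products over $R$, and whose infinitesimal braiding is
$t\boxtimes\id+\id\boxtimes t$. Poisson Hopf algebras $H_i\in\C_i$ give a Poisson
Hopf algebra $(H_1,H_2)$ in it, with the bracket $p\boxtimes m+m\boxtimes p$.

\begin{cor}
Let $\Phi$ be grouplike. Then the quantization of $(H_1,H_2)$ is the pair of the
quantizations of $H_1$ and $H_2$. If $\C_1=\C_2=\C$ and $t=0$, then the quantization
of $H_1\otimes H_2$ is the tensor product of the quantizations.
\end{cor}

\begin{proof}
A morphism of $\ms{iPoissHopf}$ acts on $(H_1,H_2)$ through its coproduct, so the
first claim follows from Theorem~\ref{thm:prop}. For the second, apply the
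symmetric monoidal functor $\otimes\colon\C\boxtimes\C\to\C$.
\end{proof}

\section{Proof of the $r$-matrix theorem}\label{sec:proof}

\subsection{Exchange relations}

Give $H^{\otimes3}$ the bracket \eqref{eq:tensor}, and define algebra morphisms
$g_i\colon H\to H^{\otimes3}$ by
$$g_1x=x\otimes1\otimes1,\qquad g_2x=x'\otimes x''\otimes1,\qquad
g_3x=x'\otimes x''\otimes x'''.$$

\begin{lem}\label{lem:exchange}
For all $i<j$,
$$\{g_ix,g_jy\}=(g_i\cdot g_j)\,r(x\otimes y),\qquad
\{g_jy,g_ix\}=(g_i\cdot g_j)\,(t-r)(x\otimes y).$$
\end{lem}

We also need a case of the fact that a tensor product of Poisson algebras is
Poisson. For $t=0$ this is classical; for general $t$ we include the check.

\begin{lem}\label{lem:jacobi}
Let $B$ be a commutative algebra with a bracket. Then \eqref{eq:jacobi} holds in
$H\otimes B$ whenever the first argument is in $H\otimes1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
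In $H\otimes H$ we have $W(x\otimes y)=(x\otimes1)\,\Delta y$, and by
\eqref{eq:tensor} and \eqref{eq:skew}
\begin{align*}
\{x\otimes1,\Delta y\}&=\{x,y'\}\otimes y''=W\,r(x\otimes y),\\
\{\Delta y,x\otimes1\}&=\bigl(\dot x\dot y'-\{x,y'\}\bigr)\otimes y''
+\dot xy'\otimes\dot y''=W\,(t-r)(x\otimes y).
\end{align*}
The algebra morphisms $\id\otimes\id\otimes\eta$, $\id\otimes\Delta$ and
$\Delta\otimes\id$ from $H^{\otimes2}$ to $H^{\otimes3}$ preserve brackets. They send
the pair $(x\otimes1,\Delta y)$ to $(g_1x,g_2y)$, $(g_1x,g_3y)$ and $(g_2x,g_3y)$
respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jacobi}]
For $X=x\otimes1$, $Y=y\otimes b$, $Z=z\otimes c$, formula \eqref{eq:tensor} gives
\begin{align*}
\{X,\{Y,Z\}\}&=\{x,\{y,z\}\}\otimes bc+\{x,yz\}\otimes\{b,c\}
 +\{x,y\dot z\}\otimes\dot bc,\\
\{\{X,Y\},Z\}&=\{\{x,y\},z\}\otimes bc+\{x,y\}z\otimes\{b,c\}
 +\{x,y\}\dot z\otimes\dot bc,\\
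\{Y,\{X,Z\}\}&=\{y,\{x,z\}\}\otimes bc+y\{x,z\}\otimes\{b,c\}
 +y\bigl(\{x,\dot z\}+\{\dot x,z\}\bigr)\otimes\dot bc,\\
\dot Y\{\dot X,Z\}&=\dot y\{\dot x,z\}\otimes bc+y\{\dot x,z\}\otimes\dot bc.
\end{align*}
In \eqref{eq:jacobi} the terms with $bc$ cancel by the Jacobi identity of $H$, and
the others by the Leibniz rule.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:r}}

The morphism $\Gamma=g_1\cdot g_2\cdot g_3$ sends $x\otimes y\otimes z$ to
$xy'z'\otimes y''z''\otimes z'''$. It equals $W_{12}W_{23}$, so it is invertible.
By Lemma~\ref{lem:jacobi} the identity \eqref{eq:jacobi} holds for $g_1x$, $g_2y$,
$g_3z$. Evaluate each of its four terms with Lemma~\ref{lem:exchange} and the
Leibniz rule:
$$\Gamma\,(r_{12}+r_{13})\,r_{23}
=\Gamma\,(r_{13}+r_{23})\,r_{12}
+\Gamma\,(t_{12}-r_{12}+r_{23})\,r_{13}
-\Gamma\,r_{13}\,t_{12}.$$
Cancelling $\Gamma$ gives \eqref{eq:cybe}.

To see that $\tau$ is a comodule morphism, compute $\{g_2x,g_3y\}$ in two ways. Since
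$g_2\cdot g_3=(\id\otimes W)\delta$, Lemma~\ref{lem:exchange} gives
$(\id\otimes W)\,\delta r(x\otimes y)$. On the other hand, we can apply
\eqref{eq:tensor} to $g_2x=x'\otimes(x''\otimes1)$ and $g_3y=y'\otimes\Delta y''$ in
$H\otimes H^{\otimes2}$. Comparing the results and cancelling $\id\otimes W$, we get
$$\delta r(x\otimes y)=\{x',y'\}\otimes x''\otimes y''+x'y'\otimes r(x''\otimes y'')
+x'\dot y'\otimes\dot x''\otimes y''.$$
Add the corresponding formula for $r_{21}$ and use \eqref{eq:skew}. For
$s=r_{12}+r_{21}$ this yields
$$\bigl(\delta s-(\id\otimes s)\delta\bigr)(x\otimes y)
=\dot x'\dot y'\otimes x''\otimes y''+x'\dot y'\otimes\dot x''\otimes y''
+\dot x'y'\otimes x''\otimes\dot y''.$$
These are three of the four terms of $\delta t(x\otimes y)$, and the fourth is
$(\id\otimes t)\delta(x\otimes y)$. Hence $\tau=t-s$ satisfies
$\delta\tau=(\id\otimes\tau)\delta$.\qed

\end{document}
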